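\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf Uniqueness of minimizers and exact number of positive normalized solutions for a quasilinear elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of $-\Delta u-\Delta(u^2)u+\omega u=u^{q+1}$ in $\R^N$, $N\ge2$, with prescribed mass. First, we prove that the constrained energy minimizer is unique up to translation and phase whenever it exists. Next, we show that the mass is strictly monotone in $\omega$ if $q\le\frac4N$ or $q\ge q^*=2+\frac4N$. For $q\le\frac4N$, the stability conjecture of Colin, Jeanjean and Squassina follows. Finally, for $N=2,3$ and every $q\in(\frac4N,q^*)$, we prove that the mass has exactly one critical point. There are then exactly two, one or no positive solutions, according as the mass is above, at or below a threshold.
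\end{abstract}

\section{Introduction}

The subject of this paper is the constrained problem
\begin{equation}\label{min}
m(c)=\inf\Big\{E(u):\ u\in X,\ \int_{\R^N}|u|^2dx=c\Big\},
\end{equation}
where $N\ge2$, $X=\{u\in H^1(\R^N,\mathbb C):\nabla|u|^2\in L^2\}$ and
$$E(u)=\frac12\int_{\R^N}|\nabla u|^2dx+\frac14\int_{\R^N}\big|\nabla|u|^2\big|^2dx-\frac1{q+2}\int_{\R^N}|u|^{q+2}dx .$$
Its nonnegative minimizers satisfy
\begin{equation}\label{eq}
-\Delta u-\Delta(u^2)u+\omega u=u^{q+1},\quad x\in\R^N,
\end{equation}
and give standing waves $e^{i\omega t}u(x)$ of the equation
\begin{equation}\label{time}
i\partial_t\Psi+\Delta\Psi+\Delta(|\Psi|^2)\Psi+|\Psi|^q\Psi=0,
\end{equation}
a model for superfluid films and plasma waves. We always assume that $q>0$ and $(N-2)q<2(N+2)$, and we put $q^*=2+\frac4N$.

The existence theory for (\ref{min}) is well understood. Let $q<q^*$. Colin, Jeanjean and Squassina \cite{cjs} proved that $-\infty<m(c)\le0$, and that $m(c)<0$ for large $c$. They also proved that the set of minimizers is nonempty and orbitally stable whenever $m(c)<0$. For $\frac4N<q<q^*$, Jeanjean and Luo \cite{jl} showed that minimizers exist exactly when $c\ge c(q,N)$, where $c(q,N)>0$ and $m(c(q,N))=0$. Local minimizers and mountain pass solutions were found in \cite{jlw}. Zeng and Zhang \cite{zz} added a trapping potential and described the blow-up of minimizers as $q\nearrow q^*$. They did so by comparison with (\ref{min}), which they write with unit mass and coupling constant $a=c^{2/N}$.

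These works do not say how many solutions there are. For fixed $\omega>0$, equation (\ref{eq}) has a unique positive solution $u_\omega$ up to translation, see \cite{asw,gr}. The question is therefore one about the function
$$M(\omega)=\int_{\R^N}u_\omega^2\,dx ,$$
whose slope is also the quantity in the stability criterion of \cite{gss}. No scaling relates different frequencies. Genoud and Rota Nodari \cite{gr} determined the behavior of $M$ as $\omega\to0$. They left open the uniqueness of minimizers and the number of sign changes of $M'$, and the global problem is described as out of reach both in \cite{gr} and in \cite{jzz}. It was conjectured in \cite{cjs} that every $u_\omega$ is stable when $q<q^*$. For $q>\frac4N$ and $N\le6$, however, \cite{gr} shows that the slope condition fails at small frequencies.

Our first result settles the uniqueness question in all dimensions. Orbital stability is understood as in \cite{cjs}: a solution of (\ref{time}) that conserves mass and energy and starts near $u_\omega$ in $X$ stays $H^1$-close to $\{e^{i\alpha}u_\omega(\cdot-x_0)\}$ as long as it exists.

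\begin{theorem}\label{t1}
Let $N\ge2$ and $0<q<q^*$.
\begin{itemize}
\item[\rm(i)] For every $c>0$, problem (\ref{min}) has at most one minimizer, up to translation and a constant phase.
\item[\rm(ii)] There is $\omega_*\in[0,\infty)$ such that $u_\omega$ is a minimizer for its own mass if and only if $\omega\ge\omega_*$. At these frequencies $M'(\omega)>0$. Moreover, $\omega_*=0$ if and only if $q\le\frac4N$.
\item[\rm(iii)] The standing wave $e^{i\omega t}u_\omega$ is orbitally stable for every $\omega>\omega_*$.
\end{itemize}
\end{theorem}

In particular, the conjecture of \cite{cjs} holds for all $q\le\frac4N$. We turn to solutions that need not be minimizers. A \emph{positive solution of mass $c$} is a pair $(u,\omega)$ solving (\ref{eq}) with $0<u\in X$, $\omega>0$ and $\int u^2dx=c$. Translates are identified.

\begin{theorem}\label{t2}
Let $N\ge2$. Then $M'>0$ on $(0,\infty)$ if $q\le\frac4N$, and $M'<0$ on $(0,\infty)$ if $q\ge q^*$. In both cases there is at most one positive solution of each mass.
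\end{theorem}

The part $q\ge q^*$ needs only a familiar scaling argument, and was obtained for small $\omega$ in \cite{gr}. The remaining range is the hardest one, because there $M$ need not be monotone. It contains the cubic equation in $\R^3$ and the regime $q\nearrow q^*$ of \cite{zz}. We resolve it in dimensions two and three.

\begin{theorem}\label{t3}
Let $N\in\{2,3\}$ and $\frac4N<q<q^*$. There is $\omega_c\in(0,\omega_*)$ such that
$$M'<0\ \text{ on }(0,\omega_c),\qquad M'>0\ \text{ on }(\omega_c,\infty),\qquad M''(\omega_c)>0 .$$
The number of positive solutions of mass $c$ is zero if $c<M(\omega_c)$, one if $c=M(\omega_c)$, and exactly two if $c>M(\omega_c)$.
\end{theorem}

\begin{remark}
For $N=2,3$, the sign of $M'(\omega)$ is thus known for all exponents and frequencies. For $N\ge4$ and $\frac4N<q<q^*$, we do not determine it on $(0,\omega_*)$. We also make no claim about the nonlinear dynamics when $\omega\le\omega_*$.
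\end{remark}

For semilinear equations with two powers, the corresponding questions were raised in \cite{kopv,lr}. Song and Zou \cite{sz} recently proved monotonicity of the mass for two focusing powers that are at most mass critical. Luo \cite{luo} proved it in certain ranges of competing powers in $\R^3$, and obtained a unique critical point for exponents near particular values. These results do not apply to (\ref{eq}). The change of unknown of \cite{cj,lww} makes (\ref{eq}) semilinear, but then the frequency multiplies a nonlinear term and the mass is no longer quadratic.

We compare solutions at equal heights rather than at equal radii, an idea that goes back to Peletier and Serrin \cite{ps}, and we use Sturm comparison with scaling generators as in Kwong \cite{kw}. The first main step shows that the share of the quasilinear term in the kinetic energy increases with $\omega$. The second is an exact formula for $M''$ at a zero of $M'$, which reduces the sign of $M''$ to elementary polynomial inequalities.

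Section \ref{s2} contains the analysis of the linearized equation and the proof of Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Sections \ref{s3} and \ref{s4}.

\section{The uniqueness of minimizers: Proof of Theorem \ref{t1}.}\label{s2}

Put $\sigma=\frac q2$ and $\eps=\sigma-\frac2N$. Then $q=\frac4N$ and $q=q^*$ correspond to $\eps=0$ and $\eps=1$. For a positive function $u$, set
$$\rho=u^2,\quad v=\int_0^u\sqrt{1+2t^2}\,dt,\quad h=\frac{u}{\sqrt{1+2u^2}},\quad \theta=2h^2,\quad p=u^q-\omega .$$
Thus $d\rho/dv=2h$, and (\ref{eq}) reads $-\Delta v=f(v):=hp$. Let $F$ be the primitive of $f$ with $F(0)=0$, and let $L=-\Delta-f_v(v)$. We quote the following from \cite[Theorems 1.1, 1.2 and Sections 2, 3]{gr}; see also \cite{asw}.

\begin{lemma}\label{known}
For each $\omega>0$, equation (\ref{eq}) has a unique positive solution $u_\omega\in X$ up to translation. It is smooth, radial, decreasing and exponentially decaying. The corresponding $v$ minimizes $\int|\nabla v|^2$ among nonzero functions with the same value of $\int F(v)$, and $\ker L={\rm span}\{\partial_1v,\dots,\partial_Nv\}$.
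\end{lemma}

From now on $u=u_\omega$, and primes on radial functions denote $d/dr$. We have $v'<0$ for $r>0$. The functions $\theta\in(0,1)$ and $p$ are strictly decreasing, and $p$ has a single zero $r_0>0$.

We record some standard consequences. By minimality, $L$ has at most one negative eigenvalue. It has one, since $\partial_1v$ changes sign. As there is no radial kernel,
\begin{equation}\label{index}
(Lw,w)\le0\ \text{ cannot hold on a two-dimensional subspace of }H^1_{\rm rad}.
\end{equation}
The implicit function theorem in radial $H^2\cap W^{2,s}$, $s>N$, shows that $v$ is $C^1$ in $\omega$, and $C^2$ if $q>1$. Locally uniformly in $\omega$,
\begin{equation}\label{decay}
-v'/v\to\sqrt\omega\ \ (r\to\infty),\qquad |\partial_\omega^iv|+|\partial_\omega^iv'|\le C(1+r)^iv ,
\end{equation}
for $i=1$, and for $i=2$ if $q>1$. The last bounds follow by comparison, because $L(r^iv)\ge\sqrt\omega\,r^{i-1}v$ for large $r$.

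Define the densities and the mean
$$k=|S^{N-1}|r^{N-1}v'^2,\quad n=-|S^{N-1}|r^N\rho',\quad T=\int_0^\infty k\,dr,\quad \av g=\frac1T\int_0^\infty gk\,dr ,$$
and put $\Theta=\av\theta$. Then
$$\int|\nabla u|^2dx=(1-\Theta)T,\qquad \frac12\int|\nabla u^2|^2dx=\Theta T,\qquad M=\frac1N\int_0^\infty n\,dr .$$
With $U=\frac1{1+\sigma}\int u^{q+2}dx$, the Nehari and Pohozaev identities are $(1+\Theta)T+\omega M=(1+\sigma)U$ and $(N-2)T=N(U-\omega M)$. Hence
\begin{equation}\label{poh}
\sigma U=\Big(\frac2N+\Theta\Big)T,\qquad qE(u)=(\eps-\Theta)T,\qquad 2E(u)+\omega M=\frac2NT .
\end{equation}
The $\omega$-derivative of $2E(u_\omega)+\omega M$ is $M$, so $T'=\frac N2M$. Differentiating (\ref{poh}) now gives
\begin{equation}\label{slope}
\sigma\omega M'=T\Theta'+\frac N2(\Theta-\eps)M .
\end{equation}
Our aim is to prove that $\Theta'>0$.

Let $\psi=-rv'$, $\zeta=\frac12u\sqrt{1+2u^2}$ and $b=-\Delta\rho$. Every positive function satisfies $-\Delta v-f(v)=h(-\Delta u/u+b-p)$. Differentiating this under dilations and under $\rho\mapsto e^s\rho$, we get
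\begin{equation}\label{gen}
L\psi=-2hp,\qquad L\zeta=h(b-\sigma u^q).
\end{equation}
By a \emph{variation} we mean a triple $(w,\Omega,j)$, where $w$ is smooth and radial, $\Omega\in\R$, $j=\beta\theta+\beta_0$ with constants $\beta,\beta_0$, and
$$Lw=-h(\Omega+\beta b+\beta_0p).$$
To a variation we attach the following functions, which depend on it linearly:
\begin{equation}\label{defs}
\xi=\frac w\psi,\quad \eta=-r\xi',\quad z=j+2\eta-2\xi,\quad y=z+2(N-1)\xi,\quad Z=\Omega+pz .
\end{equation}
Let $\varphi$ be the regular radial solution of $L\varphi=0$ with $\varphi(0)=1$. It is not in $L^2$. It has exactly one zero $r_*$, by (\ref{index}) and the existence of a negative eigenvalue. Set
$$w_1=\partial_\omega v,\qquad w_0=\sigma\omega w_1+\frac\sigma2\psi-\zeta .$$
Since $Lw_1=-h$, the triples $(w_1,1,0)$, $(w_0,0,\theta)$ and $(\varphi,0,0)$ are variations. We mark their functions (\ref{defs}) by the subscripts $1$, $0$ and $\varphi$. Those of the first two grow at most polynomially, by (\ref{decay}). The triple $(\psi,0,2)$ is a variation with $z=0$.

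\begin{lemma}\label{ode}
We have $(rk)'=pn-(N-2)k$, and every variation satisfies
\begin{gather}
(rkz)'=\big(y-(N-1)j\big)k-\Omega n,\label{e1}\\
rky'=-Zn,\qquad rkz'=2(N-1)\eta k-Zn.\label{e2}
\end{gather}
If $\Omega=0$ and $\Xi=r(2\xi-j)$, then
\begin{equation}\label{e3}
(kz)'=(N-1)k\,\Xi/r^2,\qquad \Xi'=-z-rj'.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the equation for $v$. Next, $b=\theta p-v'^2\,d\theta/d\rho$, so $nb=n\theta p+rk\theta'$. The formula $(r^{N-1}\psi^2\xi')'=r^{N-1}(wL\psi-\psi Lw)$ therefore becomes
$$2(rk\eta)'=\big((2\xi-j)p-\Omega\big)n-rkj' .$$
Adding $(rk(j-2\xi))'$ gives (\ref{e1}). The other identities follow from (\ref{e1}) and (\ref{defs}), since
\begin{equation}\label{eta}
2(N-1)\eta=y+(N-2)z-(N-1)j .
\end{equation}
\end{proof}

\begin{lemma}\label{l0}
On $(0,\infty)$ we have $z_\varphi>0$ and $w_0(0)z_\varphi<z_0<0$. In particular $w_0(0)<0$. Moreover, $w_0>0$ for large $r$.
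\end{lemma}

\begin{proof}
Near the origin, $\Xi_\varphi=2\varphi/|v'|\sim C/r$ and $z_\varphi\sim C/r^2$, while $k=O(r^{N+1})$. By (\ref{e3}), $kz_\varphi$ starts from $0$, increases up to $r_*$ and decreases afterwards. If it vanished somewhere, then $\Xi_\varphi'\ge\delta/k$ for large $r$, with $\delta>0$. This would make $\Xi_\varphi$ eventually positive, which is false. So $z_\varphi>0$.

Put $W=k(\Xi_0z_\varphi-\Xi_\varphi z_0)$. Since $w_0-w_0(0)\varphi=O(r^2)$, we have $W\to0$ and $z_0/z_\varphi\to w_0(0)$ as $r\to0$. By (\ref{e3}),
$$W'=-r\theta'kz_\varphi>0,\qquad \Big(\frac{z_0}{z_\varphi}\Big)'=\frac{(N-1)W}{r^2kz_\varphi^2}>0 .$$
If $z_0\ge0$ at some point, then $0<z_\varphi\le Cz_0$ for large $r$. Then $\Xi_\varphi$ grows at most polynomially and $\varphi\in L^2$, a contradiction. Hence $z_0<0$.

It follows that $\Xi_0$ is increasing. If $\Xi_0\le0$ everywhere, then $kz_0$ is negative and nonincreasing, although it tends to $0$. Thus $\Xi_0>0$, and so $w_0>0$, for large $r$.
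\end{proof}

\begin{lemma}\label{l1}
We have $w_1(0)>0$, and $\eta_1>0$, $Z_1>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\tilde\varphi$ be a solution of $L\tilde\varphi=0$ on $(0,\infty)$ that is positive and decaying near infinity. It is singular at $0$, and by (\ref{index}) it has at most one zero. It does have a zero $\tilde r$, since otherwise the strictly monotone function $\varphi/\tilde\varphi$ would vanish both at $0$ and at $r_*$. Write $d\mu=hr^{N-1}dr$ and
$$I(r)=\int_0^r\varphi u^q\,d\mu,\qquad \tilde I(r)=\int_r^\infty\tilde\varphi u^q\,d\mu .$$

\emph{Step 1: $\tilde I>0$ and $w_1(0)>0$.} Green's formula for $\tilde\varphi$ and $\psi$ gives
$$\int_0^\infty\tilde\varphi p\,d\mu=0,\qquad 2\int_{\tilde r}^\infty\tilde\varphi p\,d\mu=\tilde r^{N-1}\psi(\tilde r)\tilde\varphi'(\tilde r)>0 .$$
The second relation forces $p(\tilde r)>0$. As $\tilde\varphi\,(p(\tilde r)-p)\ge0$, the first then yields $\int_0^\infty\tilde\varphi\,d\mu>0$. Hence $\tilde I(0)=\omega\int_0^\infty\tilde\varphi\,d\mu>0$. Since $\tilde I$ increases and then decreases to $0$, it is positive. Green's formula for $\tilde\varphi$ and $w_1$ gives
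$$w_1(0)\lim_{r\to0}r^{N-1}\tilde\varphi'=\int_0^\infty\tilde\varphi\,d\mu .$$
The limit is positive because $\tilde\varphi(0+)=-\infty$. So $w_1(0)>0$.

\emph{Step 2: $I>0$.} The function $w=(w_0+\zeta)/\sigma$ satisfies $Lw=-hu^q$, and it is positive for large $r$ by Lemma \ref{l0}. There we have $I=-r^{N-1}w^2(\varphi/w)'$. Now $I$ increases up to $r_*$ and then decreases. If it vanished at some $r>0$, we would have $I\le-\delta<0$ for large $r$, and $\varphi/w\to+\infty$. This contradicts $\varphi<0$ on $(r_*,\infty)$.

\emph{Step 3: $\eta_1>0$.} Suppose $\eta_1(r_1)=0$, and put $\lambda=\xi_1(r_1)$. Then $w_1-\lambda\psi$ has a double zero at $r_1$, and
$$L(w_1-\lambda\psi)=hu^qg,\qquad g=2\lambda-(1+2\lambda\omega)u^{-q}.$$
Apply Green's formula with $\varphi$ on $(0,r_1)$ and with $\tilde\varphi$ on $(r_1,\infty)$, and integrate by parts. This gives
$$g(r_1)I(r_1)=\int_0^{r_1}Ig'\,dr,\qquad g(r_1)\tilde I(r_1)=-\int_{r_1}^\infty\tilde Ig'\,dr .$$
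Since $g$ is monotone and $I,\tilde I>0$, we get $g\equiv0$, which is impossible. So $\eta_1$ has no zero. It is positive because $\xi_1(0+)=+\infty$.

\emph{Step 4: $Z_1>0$.} For $r\ne r_0$, Lemma \ref{ode} gives
$$\Big(\frac{r^{N-1}kZ_1}{p}\Big)'=-\frac{r^{N-1}kp'}{p^2}+2(N-1)r^{N-2}k\eta_1>0 .$$
The function in parentheses tends to $0$ at $0$ and at $\infty$. It is therefore positive on $(0,r_0)$ and negative on $(r_0,\infty)$. Finally, $Z_1(r_0)=1$.
\end{proof}

\begin{lemma}\label{share}
$\Theta'(\omega)>0$ for every $\omega>0$. Consequently, $M'(\omega)>0$ whenever $\Theta(\omega)\ge\eps$.
\end{lemma}

\begin{proof}
Let $g=1$ or $g=\theta$, viewed as a function of $v$. Substituting $\partial_\omega v=-rv'\xi_1$ and integrating by parts, we find
$$\frac d{d\omega}\int_0^\infty gk\,dr=\int_0^\infty g\big((N-1)\xi_1-(r\xi_1)'\big)k\,dr=\frac T2\av{gy_1}.$$
Thus $2\Theta'=\av{\theta y_1}-\av\theta\av{y_1}$. By (\ref{e2}) and Lemma \ref{l1}, $y_1$ is strictly decreasing, and so is $\theta$. Chebyshev's integral inequality gives $\Theta'>0$. The last assertion follows from (\ref{slope}).
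\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}:} Let $\mathcal I=\{\omega>0:E(u_\omega)\le0\}$. By (\ref{poh}), $\mathcal I=\{\Theta\ge\eps\}$.

If $u$ minimizes (\ref{min}), then so does $|u|$, and $|u|$ solves (\ref{eq}) for some $\omega$, see \cite{cjs}. Since $m(c)\le0$, the Pohozaev identity in (\ref{poh}) gives $\omega>0$. By regularity (see \cite[Section 3]{jzz}) and Lemma \ref{known}, $|u|$ is a translate of $u_\omega$, with $\omega\in\mathcal I$. The phase of $u$ is constant because $\int|\nabla u|^2=\int|\nabla|u||^2$.

In particular $\mathcal I\neq\emptyset$. By Lemma \ref{share}, $\mathcal I=\{\omega>0:\omega\ge\omega_*\}$ for some $\omega_*\ge0$, and $M'>0$ on $\mathcal I$. Hence $M$ is injective on $\mathcal I$, which proves (i).

Conversely, let $\omega\in\mathcal I$ and $c=M(\omega)$. If $m(c)=0$, then $u_\omega$ is a minimizer. If $m(c)<0$, a minimizer exists, and its frequency is $\omega$ by injectivity. For $q\le\frac4N$ we have $\eps\le0<\Theta$, so $\omega_*=0$. For $q>\frac4N$ there is a minimizer of zero energy by \cite{jl}. So $\Theta$ takes the value $\eps$, and $\omega_*>0$. This proves (ii).

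If $\omega>\omega_*$, then $m(M(\omega))<0$, so the set of minimizers is stable by \cite{cjs}. This set is the orbit of $u_\omega$, and (iii) follows.\qed

\section{Case of $q\le\frac4N$ or $q\ge q^*$: Proof of Theorem \ref{t2}.}\label{s3}

The next lemma comes from the mass preserving scaling. We shall use it again in Section \ref{s4}. Set
$$\kappa=(1-\eps)\theta+\frac2N(\theta-\eps).$$

\begin{lemma}\label{kap}
If $M'(\omega)\ge0$, then $\av\kappa\ge0$.
\end{lemma}

\begin{proof}
Let $w=\zeta-\psi/N$. Then $2hw=\rho+r\rho'/N$ has zero integral over $\R^N$, so $(Lw_1,w)=0$. Also $(Lw_1,w_1)=-\frac12M'\le0$. By (\ref{index}) we must have $(Lw,w)\ge0$. On the other hand, (\ref{gen}) and (\ref{poh}) give
$$2(Lw,w)=\int_{\R^N}\Big(\rho+\frac{r\rho'}N\Big)(b-\eps u^q)\,dx=\Big(1+\frac2N\Big)\Theta T-\eps\sigma U=T\av\kappa .\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}:} The case $q\le\frac4N$ is contained in Theorem \ref{t1} (ii). If $q\ge q^*$, then $\eps\ge1$ and $\kappa<0$ everywhere. Hence $M'<0$ by Lemma \ref{kap}.\qed

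\section{Case of $\frac4N<q<q^*$: Proof of Theorem \ref{t3}.}\label{s4}

In this section $N\in\{2,3\}$ and $0<\eps<1$. In particular $q>1$ and $\sigma<2$. We show that $M''>0$ at every zero of $M'$.

Fix $\omega$. Since $w_1(0)>0$, nearby solutions can be parametrized by $s$ so that $\rho_s(0)=e^s\rho(0)$. A dot denotes $d/ds$ at $s=0$, so $\dot\omega=\zeta(0)/w_1(0)>0$. From now on, the functions (\ref{defs}) without subscript belong to the variation
\begin{equation}\label{var}
w=\dot\omega w_1+\frac\psi N-\zeta=\Omega w_1+w_0-\frac\eps2\psi,\qquad \Omega=\dot\omega-\sigma\omega,\qquad j=\theta-\eps .
\end{equation}
Here $w(0)=0$, so $\xi,\eta,y,z$ are smooth at the origin. Lemmas \ref{l0} and \ref{l1} give
$$\Omega=-w_0(0)/w_1(0)>0 .$$

\subsection{The monotonicity of $y$.}

We begin with an estimate for the profile. Set $Q=-rp'/p$ on $(0,r_0)$.

\begin{lemma}\label{prof}
$Q\ge2\big(1-p/p(0)\big)$ on $(0,r_0)$.
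\end{lemma}

\begin{proof}
Let $\chi=-r\rho'/\rho$ and $K=pn/k=2rf(v)/|v'|$. On $(0,r_0)$ we have $K>0$, $Q=\sigma\chi u^q/p\ge\sigma\chi$, and
\begin{equation}\label{dyn}
\frac{rK'}K=N-\frac K2-Q-\frac{1-\theta}2\chi,\qquad \frac{r\chi'}\chi=\frac K2-N+2+\frac{1+\theta}2\chi .
\end{equation}
Let $(0,r_1)\subset(0,r_0)$ be the maximal interval on which $\chi'>0$. There $Q+\frac{1-\theta}2\chi$ increases. So $B=-rK'/K$ satisfies $rB'\ge-\frac K2B$ and $B(0)=0$. Hence $B\ge0$, that is,
\begin{equation}\label{chi}
r\chi'/\chi\ge2-Q+\theta\chi\quad\text{on }(0,r_1).
\end{equation}

We claim that $r_1=r_0$. For $N=2$ this is clear from (\ref{dyn}). Let $N=3$, and put
$$\gamma=\frac{v}{u\sqrt{1+2u^2}}=\int_0^1\sqrt{1-\theta(1-t^2)}\,dt .$$
This function increases with $r$. By concavity in $\theta$, we have $1\ge\gamma\ge1-\frac\theta2\ge\frac1{1+\theta}$. The function $\mathcal P=r^3(v'^2+2F(v))+r^2vv'$ vanishes at $0$ and $\infty$, and
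$$\mathcal P'=r^2(6F-vf)=r^2\rho\,(3-\gamma)\Big(\frac{3/(1+\sigma)-\gamma}{3-\gamma}\,u^q-\omega\Big).$$
The last factor is strictly decreasing in $r$, because $\sigma<2$. Thus $\mathcal P>0$. Dividing by $r^2v|v'|$, we obtain
\begin{equation}\label{pp}
1<\frac\chi{2\gamma}+\frac K{2\gamma}\Big(1-\frac Q{(1+\sigma)\chi}\Big).
\end{equation}
Suppose $r_1<r_0$. At $r_1$ we have $\frac K2+\frac{1+\theta}2\chi=1$, and (\ref{chi}) gives $Q\ge2+\theta\chi\ge(1+2\theta)\chi$. The last factor in (\ref{pp}) is then at most $\frac23(1-\theta)\le\gamma$. So the right side of (\ref{pp}) is at most $\frac{1+\theta}2\chi+\frac K2=1$. This contradiction proves the claim.

By (\ref{chi}), we now have $rQ'/Q=r\chi'/\chi+Q-\sigma\chi\ge2-Q$ on $(0,r_0)$. This says that $(Q-2)/p$ is nondecreasing. Its value at the origin is $-2/p(0)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Zpos}
$Z>0$ on $(0,\infty)$. Hence $y$ is strictly decreasing.
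\end{lemma}

\begin{proof}
By (\ref{var}), $z=\Omega z_1+z_0$. For $r\ge r_0$, Lemmas \ref{l0} and \ref{l1} give $Z=\Omega Z_1+pz_0>0$.

For $r<r_0$ we use the variation $(w_2,1,0)$ with $w_2=w_1-w_1(0)\varphi$. Lemma \ref{l0} gives $z\ge\Omega z_1+w_0(0)z_\varphi=\Omega z_2$. It therefore suffices to prove $Z_2>0$. Since $w_2(0)=0$ and $\Delta w_2(0)=h(0)$, we have $\xi_2(0)=1/(2p(0))$. Put
$$D=-2p\eta_2=1-Z_2-2p\xi_2 .$$
Both $Z_2$ and $D$ vanish at the origin, and (\ref{e2}) gives
$$rZ_2'=Q(1-Z_2)-(N-1)D-KZ_2,\qquad rD'=(N-2-Q)D+KZ_2 .$$
As $K(0)=2N$, comparison of the terms of order $r^2$ yields
$$(4-N)D''(0)=2NZ_2''(0),\qquad (2N+2)Z_2''(0)+(N-1)D''(0)=Q''(0)>0 .$$
Since $N<4$, both $Z_2$ and $D$ are positive for small $r>0$.

Suppose $Z_2$ has a first zero $r_1\in(0,r_0)$. By its equation, $D>0$ on $(0,r_1]$. So $\xi_2$ increases there, and $D<1-p/p(0)$ at $r_1$. Lemma \ref{prof} now gives $rZ_2'=Q-(N-1)D>0$ at $r_1$, which is impossible.
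\end{proof}

\subsection{The second derivative of the mass.}

For a function $\phi(y,z)$, define
$$\mathcal T\phi=\big(y-(N-1)j\big)\,\partial_z(z\phi)+(N-2)z^2\partial_z\phi .$$
Let $\phi$ be continuous and piecewise quadratic. Integrating $(rkz\phi)'$ over $(0,\infty)$ with the help of Lemma \ref{ode} and (\ref{eta}), we get
\begin{equation}\label{test}
T\av{\mathcal T\phi}=\int_0^\infty\big[\Omega\phi+Z\,z(\partial_y\phi+\partial_z\phi)\big]n\,dr .
\end{equation}
Call $\phi$ \emph{admissible} if $\phi>0$ for $y\ne0$ and $z(\partial_y\phi+\partial_z\phi)\ge0$ on each piece. By Lemma \ref{Zpos}, $\av{\mathcal T\phi}>0$ for every admissible $\phi$. Set
\begin{gather*}
\phi_2=\tfrac34(y-z)^2+\tfrac14z^2,\qquad \phi_3=\tfrac1{16}(4y^2-9yz+7z^2),\qquad J=1-\theta,\\
P=\theta J\Big(1+\frac2N-\frac\theta2\Big)+\theta j\Big(\frac1N+\frac{\theta+\eps}4\Big),\qquad G=\frac32\theta J+\frac34\theta j+\frac jN .
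\end{gather*}

\begin{lemma}\label{second}
If $M'(\omega)=0$, then
\begin{equation}\label{M2}
\frac{\dot\omega^3}TM''(\omega)=\av{P+Gy+\frac{N-2}8jy^2+\mathcal T\phi_N}.
\end{equation}
\end{lemma}

\begin{proof}
Define $R_s(r)$ by $\rho_s(e^{-s/N}R_s(r))=e^s\rho(r)$, and put $\nu_s=(R_s/r)^N$. Then $\nu_0=1$, and $\dot\nu=N\xi$ by (\ref{var}). A change of variables gives $M(\omega(s))=\frac1N\int\nu_sn\,dr$ and $2E(u_{\omega(s)})=\mathcal F(s,\nu_s)$, where
$$\mathcal F(s,\nu)=e^{\sigma s}\int_0^\infty\Big[\big(Je^{-\eps s}+\theta e^{(1-\eps)s}\big)\frac{\nu^{2-2/N}}{\nu+r\nu'/N}\,k-\frac1Nu^q\nu n\Big]dr .$$
All derivatives of $\mathcal F$ below are taken under the integral sign. To justify this, note that $\rho_s$ is a smooth function of $r^2$ with nonzero slope at $0$, so $\nu_s$ is regular at the origin. By (\ref{decay}) and the equation, $R_s/r$ and $R_s'$ lie between positive constants, and their first two $s$-derivatives grow at most polynomially. The densities $k$ and $n$ decay exponentially.

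Apply the first identity of (\ref{poh}) and the first identity of Lemma \ref{ode} to $u_{\omega(s)}$. They say that
\begin{equation}\label{EL}
d\mathcal F(s,\nu_s)[(t,g)]=-\frac{\omega(s)}N\int_0^\infty gn\,dr
\end{equation}
for $t\in\R$ and $g\in C^1[0,\infty)$ with $g,g'$ of polynomial growth. Let $Y=(1,N\xi)$, and evaluate derivatives at $(0,1)$. Differentiating (\ref{EL}) once gives $d^2\mathcal F[Y,(t,g)]=-\frac{\dot\omega}N\int gn\,dr$. Since $\int\xi n\,dr=\dot\omega M'=0$, both $d\mathcal F$ and $d^2\mathcal F[Y,\cdot]$ vanish on $(1,0)$ and on $(0,N\xi)$. Differentiating (\ref{EL}) twice with $(t,g)=Y$ gives
$$d^3\mathcal F[Y,Y,Y]=-d^2\mathcal F[Y,(0,\ddot\nu)]=\dot\omega^3M''(\omega).$$

To compute these derivatives, expand
$$\frac{(1+Ns\xi)^{2-2/N}}{1+Ns\xi-s\eta}=1+\tau_1s+\tau_2s^2+\tau_3s^3+\cdots .$$
The coefficients are
\begin{gather*}
\tau_1=(N-2)\xi+\eta=\tfrac12(y-j),\qquad \tau_2=\eta^2-2\xi\eta-(N-2)\xi^2,\\
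\tau_3=\tfrac13(N^2-4)\xi^3+(N+2)(\xi^2\eta-\xi\eta^2)+\eta^3 .
\end{gather*}
Put $j_i=J(-\eps)^i+\theta(1-\eps)^i$, so that
$$j_1=j,\qquad j_2=j^2+\theta J,\qquad j_3=j^3+\theta J(3j+1-2\theta).$$
The term containing $u^q$ cancels in each of the next three combinations. The vanishing of $d^2\mathcal F[Y,(1,0)]-\sigma d\mathcal F[Y]$ and of $d^2\mathcal F[Y,(0,N\xi)]-\sigma d\mathcal F[(0,N\xi)]$ means that
\begin{equation}\label{two}
\av{j_2+\sigma j+j\tau_1}=0,\qquad \av{j\tau_1+2\tau_2}=0 .
\end{equation}
From $d^3\mathcal F[Y,Y,Y]-2\sigma d^2\mathcal F[Y,Y]+\sigma^2d\mathcal F[Y]$ we obtain
$$\frac{\dot\omega^3}TM''=\av{j_3+3j_2\tau_1+6j\tau_2+6\tau_3+\sigma(j_2+2j\tau_1+2\tau_2)}.$$
Add $\frac\eps2$ times the first identity of (\ref{two}), and subtract $\sigma$ times the second. Then use
$$j^3+3j^2\tau_1+6j\tau_2+6\tau_3=\frac14j^3+\frac34j^2y+\frac{N-2}8jy^2+\mathcal T\phi_N .$$
For $N=2,3$ this is a polynomial identity in $(j,y,z)$, checked by substituting $\xi=\frac{y-z}{2(N-1)}$ and (\ref{eta}). Collecting terms, with $\sigma=\frac2N+\eps$, gives (\ref{M2}).
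\end{proof}

\subsection{Proof of Theorem \ref{t3}.}

At a zero of $M'$, Lemmas \ref{share} and \ref{kap} give
\begin{equation}\label{means}
\av j<0,\qquad \av\kappa\ge0 .
\end{equation}
The functions $\theta$, $\kappa$ and $y$ all decrease in $r$, so Chebyshev's inequality applies to them.

\begin{lemma}\label{N2}
If $N=2$ and $M'(\omega)=0$, then $M''(\omega)>0$.
\end{lemma}

\begin{proof}
The function $\phi_2$ is admissible, so it suffices to show that $\av{P+Gy}\ge0$. The function $y=j-2r\xi'$ is monotone, and $\xi$ is bounded by (\ref{decay}). Hence $y$ decreases to $-\eps$. Since $G-\frac12\kappa=\frac14\theta(3J+1-\eps)\ge0$, we get
$$2\av{G(y+\eps)}\ge\av{\kappa(y+\eps)}\ge\av\kappa\av{y+\eps}\ge0 .$$
Substituting $\eps=\theta-j$, we also find
$$P-\eps G+\frac\eps4j=\frac{1+2\theta}4j^2+\frac74\theta Jj+2\theta J^2 .$$
This quadratic form in $(j,J)$ is nonnegative, because $\frac{49}{16}\theta\le2(1+2\theta)$. As $\av j<0$, the lemma follows.
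\end{proof}

\begin{lemma}\label{N3}
If $N=3$ and $M'(\omega)=0$, then $M''(\omega)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: an admissible function.} Let $\alpha$ be the point of $[0,\frac12]$ nearest to $z/|y|$. Put $\tilde\phi=\frac1{16}\Gamma y^2$, where
$$\Gamma=1-3\alpha+4\alpha^2\ \text{ if }y>0,\qquad \Gamma=-\tfrac43-\tfrac53\alpha(1-\alpha)\ \text{ if }y<0 .$$
We check that $\phi=\phi_3-\tilde\phi$ is admissible. It is positive for $y\ne0$, since $16\phi_3\ge\frac{31}{28}y^2$ and $\Gamma\le1$. In the sectors $0<z<|y|/2$, it equals $\frac3{16}(y-z)^2$ or $\frac13(y-z)^2$, so $\partial_y\phi+\partial_z\phi=0$. Elsewhere
$$16(\partial_y\phi+\partial_z\phi)=5z-(1+2\Gamma)y .$$
For $z<0$ this is $5z-3|y|$ or $5z-\frac53|y|$. For $z>|y|/2$ it is $5z-2|y|$ or $5z-\frac52|y|$. In each case it has the sign of $z$.

By (\ref{M2}), it remains to prove that
\begin{equation}\label{goal}
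\av{P+Gy+\mathcal C}\ge0,\qquad\text{where }\ \mathcal C=\tfrac18jy^2+\mathcal T\tilde\phi .
\end{equation}
Direct differentiation gives
\begin{equation}\label{C}
16\,\mathcal C=(A-\ell)|y|^3+2(1\mp A)jy^2\qquad\text{for }\pm y>0,
\end{equation}
with the following coefficients. In the sector with $y>0$, $A=1-6\alpha+12\alpha^2$ and $\ell=\alpha^2(3-8\alpha)$. In the sector with $y<0$, $A=\frac43+\frac{10}3\alpha-5\alpha^2$ and $\ell=\frac53\alpha^2(1-2\alpha)$, so that $A-\ell=\frac43+\frac{10}3\alpha(1-\alpha)^2$. Outside the sectors, $A=|\Gamma|$ and $\ell=0$. Hence $\ell\le\frac1{16}$ everywhere, and
\begin{equation}\label{A}
\tfrac14\le A\le1\ \text{ if }y>0,\qquad \tfrac43\le A-\ell\le A\le2\ \text{ if }y<0 .
\end{equation}
Since (\ref{C}) is affine in $A$, it follows that
\begin{equation}\label{Cplus}
\mathcal C\ge\min\big\{\tfrac{15}{256}y^3,\ \tfrac3{256}y^3+\tfrac3{32}jy^2\big\}\qquad\text{for }y>0 .
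\end{equation}

\emph{Step 2: reduction to a pointwise inequality.} With $y_+=\max\{y,0\}$, we have $\av{\kappa y_+}\ge\av\kappa\av{y_+}\ge0$. Next, $\av\kappa\ge0$ implies $\Theta\ge\frac25\eps$. Integrating (\ref{e1}) then gives $\av y\ge2\av j\ge-\frac65\eps$. Hence $\av{\theta(y+\frac65\eps)}\ge0$, again by Chebyshev's inequality. So (\ref{goal}) follows if
$$\Lambda:=P+Gy+\mathcal C-\frac{25}{32}\kappa y_+-\frac5{24}(1-\eps)\,\theta\Big(y+\frac65\eps\Big)\ge0$$
for all $\eps\in[0,1]$, $\theta\in(0,1)$ and $(y,z)\in\R^2$. The terms in $\eps^2$ cancel, so $\Lambda$ is affine in $\eps$. We need only consider $\eps=0$ and $\eps=1$.

\emph{Step 3: $\eps=0$.} Here $j=\theta$ and
$$\frac\Lambda\theta=\frac53-\frac{11}6\theta+\frac34\theta^2+\Big(\frac{13}8-\frac34\theta\Big)y-\frac{125}{96}y_++\frac{\mathcal C}\theta .$$
For $y\ge0$, use (\ref{Cplus}) and $\frac{15}{256}y^3\ge\frac3{32}y^2-\frac1{16}$. This gives
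$$\frac\Lambda\theta\ge\frac7{12}-\frac37y+\frac3{32}y^2-\frac1{16}\ge\frac{25}{48}-\frac{24}{49}>0 .$$
For $y=-t<0$, (\ref{C}) and (\ref{A}) give $\mathcal C\ge\frac1{12}t^3+\frac7{24}\theta t^2$. Since $t^3\ge2\theta t^2-\frac{32}{27}\theta^3$, we have $\mathcal C/\theta\ge\frac{11}{24}t^2-\frac8{81}\theta^2$. Minimizing in $t$, we obtain
\begin{align*}
\frac\Lambda\theta&\ge\frac53-\frac{11}6\theta+\Big(\frac34-\frac8{81}\Big)\theta^2-\frac6{11}\Big(\frac{13}8-\frac34\theta\Big)^2\\
&\ge\frac{22-51\theta+34\theta^2}{100}>0 .
\end{align*}

\emph{Step 4: $\eps=1$.} Here $j=-J$, $\kappa=-\frac23J$, $P=\theta J(\frac13+\frac34J)$ and $G=J(\frac34\theta-\frac13)$. For $y\ge0$ we have $\Lambda\ge\frac3{16}J^2y+\mathcal C$. This is nonnegative by (\ref{Cplus}), because
$$\frac3{16}J^2y-\frac3{32}Jy^2+\frac3{256}y^3=\frac3{256}y(y-4J)^2 .$$
For $y<0$, write $y=-Jt$. Using $\theta+J=1$, we find
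$$\frac\Lambda J=\frac13\theta^2+\frac{13-5t}{12}\theta J+HJ^2,\qquad H=\frac t3+\frac{t^2}{16}\big[A(t-2)-2-\ell t\big].$$
If $t\le2$, then $A\le2$ and $\ell\le\frac1{16}$ give $H\ge t(\frac13-\frac38t+\frac{31}{256}t^2)\ge0$, so $\Lambda\ge0$. If $t>2$, the square bracket equals $(A-\ell)(t-2)-2-2\ell\ge\frac43(t-4)$. Thus $H\ge\frac t{12}(t-2)^2\ge\frac16(t-2)^2$, and
$$\frac\Lambda J\ge\frac13\theta^2-\frac5{12}\theta J(t-2)+\frac16J^2(t-2)^2\ge0 .$$
This proves (\ref{goal}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}:} By Lemmas \ref{N2} and \ref{N3}, every critical point of $M$ is a nondegenerate local minimum. Hence there is at most one.

Since $q+2$ is below the Sobolev exponent, \cite[Theorem 1.3 (i)]{gr} gives $M(\omega)\sim C\omega^{2/q-N/2}\to\infty$ as $\omega\to0$. Problem (\ref{min}) has minimizers for all large $c$, so Theorem \ref{t1} shows that $M$ increases to $\infty$ on $[\omega_*,\infty)$, with $M'>0$ there. Thus $M$ has exactly one critical point $\omega_c$. It is the global minimum, and $\omega_c<\omega_*$. By Lemma \ref{known}, the positive solutions of mass $c$ correspond to the roots of $M(\omega)=c$, which gives the stated count.\qed

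\end{document}
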